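\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,mathrsfs,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem*{problem*}{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\TT{\mathbb{T}}
\def\FF{\mathscr{F}}
\def\LL{\mathcal{L}}
\def\mm{\mathfrak{m}}
\def\id{\mathrm{id}}

\begin{document}
\title{Optimal rigidity of special derived-from-expanding endomorphisms on $\mathbb{T}^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be an expanding linear endomorphism of the 2-torus with irrational eigenvalues $|\lambda|>|\mu|>1$, and put $\kappa=\log|\lambda|/\log|\mu|$. We show that every $C^1$ specially partially hyperbolic endomorphism $f$ homotopic to $A$ is expanding, hence topologically conjugate to $A$. If $f$ is $C^r$ with $r>1$, $r\neq\kappa$, and the center bundle is H\"older with exponent $1-1/\kappa$ on some open set, then the conjugacy is a $C^r$ diffeomorphism. The exponent $1-1/\kappa$ cannot be lowered, and the conclusion fails for $r=1$ and for $r=\kappa$.
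\end{abstract}

\section{Introduction}

In 1969, Shub \cite{Shub} showed that an expanding map of a torus is topologically conjugate to its linear part. If a map $f$ is only homotopic to an expanding linear map $A$, his construction still gives a continuous surjection $h$, homotopic to the identity, with $hf=Ah$. This semi-conjugacy is unique up to a translation. It need not be injective, and when it is injective it need not be differentiable. We study it for the following class of maps.

\begin{definition}
A $C^1$ local diffeomorphism $f:\TT^2\to\TT^2$ is a \emph{specially partially hyperbolic endomorphism} if there are a continuous $Df$-invariant splitting $T\TT^2=E^c\oplus E^u$ into line bundles and constants $C,a>0$ such that
\begin{equation}\label{ph}
\|Df^n|_{E^u_p}\|\geq C^{-1}e^{an}\max\{1,\|Df^n|_{E^c_p}\|\}\qquad\text{for all }p\in\TT^2,\ n\geq0 .
\end{equation}
\end{definition}

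\begin{remark}
In \cite{AR,Yu} the class is defined by an unstable cone field whose limit direction is the same along all backward orbits of a point. The two definitions agree up to the choice of a metric. Throughout, $r\in[1,\infty]\cup\{\omega\}$. For an integer $r$, $C^r$ means $r$ times continuously differentiable; for other real $r$ it is the H\"older class.
\end{remark}

For this class, the two questions raised by Yu \cite{Yu} read as follows.

\begin{problem*}
Let $f$ be specially partially hyperbolic and homotopic to $A$.
\begin{enumerate}
\item When is $h$ a homeomorphism?
\item When is $h$ smooth, and how smooth is it?
\end{enumerate}
\end{problem*}

When $A$ has integer eigenvalues, Andersson and Ranter \cite{AR} showed in 2024 that conjugacy to $A$ is equivalent to transitivity. When the eigenvalues are irrational and $f$ is $C^3$, Yu \cite{Yu} showed that it is equivalent to area expansion. Our first theorem says that this condition always holds, and that one derivative is enough.

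\medskip
\noindent\textbf{Standing assumption.} $A$ is a linear endomorphism of $\TT^2$ with irrational eigenvalues $|\lambda|>|\mu|>1$, and $f$ is a $C^r$ specially partially hyperbolic endomorphism homotopic to $A$. We put
\[
\kappa=\frac{\log|\lambda|}{\log|\mu|}>1,\qquad \theta_A=1-\frac1\kappa .
\]
The number $\kappa$ is never an integer (Lemma \ref{linear}).

\begin{theorem}\label{conjugacy}
For every $r\geq1$, $\frac1n\log\|Df^n|_{E^c}\|$ converges uniformly to $\log|\mu|$. In particular, $f$ is expanding and $h$ is a topological conjugacy.
\end{theorem}

Results of this type are known in other homotopy classes. For derived-from-Anosov diffeomorphisms of $\TT^3$ with jointly integrable strong bundles, they are due to Gan and Shi \cite{GanShi} and to Hammerlindl and Shi \cite{HS}. For endomorphisms whose linear part has a contracting direction, see An, Gan, Gu and Shi \cite{AGGS} and Gu and Xia \cite{GX,GX2}. The closest analogue of Theorem \ref{conjugacy} is in \cite{GX}, which also treats $C^1$ maps.

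We turn to smoothness. Yu \cite{Yu}, adapting Gogolev's bootstrap \cite{G}, proved that $h$ is $C^{\max\{r-3,1\}+\alpha}$ if $r\geq3$, $f$ is area expanding and $E^c$ is $C^1$, and that $h$ is analytic if moreover $r=\omega$. For Anosov diffeomorphisms, Kalinin and Sadovskaya \cite{KS} obtained smoothness of the weak component of the conjugacy when the strong foliation is preserved, and regularity of the strong component when the weak foliation is smooth enough. Xu and Zhang \cite{XZ} showed, for certain partially hyperbolic diffeomorphisms, that an invariant bundle whose H\"older exponent exceeds the expected one is $C^1$. In our setting we remove the loss of derivatives and find the exact H\"older exponent that $E^c$ must have.

\begin{theorem}\label{differentiability}
\begin{enumerate}
\item[(1)] If $r>1$, then $f$ is $C^r$ conjugate to a map $p\mapsto Ap+\varphi(p)e$, where $Ae=\lambda e$ and $\varphi\in C^r(\TT^2,\RR)$.
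\item[(2)] Let $r>1$ and let $E^c$ be $\theta_A$-H\"older on some nonempty open set. If $r\neq\kappa$, then $h$ is a $C^r$ diffeomorphism. This covers all integers $r\geq2$, as well as $r=\infty$ and $r=\omega$. If $r=\kappa$, then $h$ is a $C^s$ diffeomorphism for every $1\leq s<\kappa$.
\item[(3)] Let $r=1$ and let $E^c$ be $\theta$-H\"older on some nonempty open set, with $\theta>\theta_A$. Then $h$ and $h^{-1}$ are $C^s$ for every $s<1$.
\end{enumerate}
\end{theorem}

Neither the exponent $\theta_A$ in item (2) nor the exclusion of $r=1$ and $r=\kappa$ can be improved.

\begin{theorem}\label{sharp}
For every $A$ as above there are specially partially hyperbolic endomorphisms $f$, arbitrarily $C^1$ close to $A$, of each of the following kinds.
\begin{enumerate}
\item[(1)] For any given $\theta<\theta_A$: $f$ is analytic, $E^c$ is $\theta$-H\"older, and $h$ is not Lipschitz.
\item[(2)] $f$ is $C^\kappa$, $E^c$ is $\theta_A$-H\"older (and $C^1$ if $\kappa>2$), and $h$ is not $C^\kappa$.
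\item[(3)] $f$ is $C^1$, $E^c$ is constant, and $h$ is not Lipschitz.
\end{enumerate}
\end{theorem}

Our main theorem combines the positive results into a dichotomy. Let $\chi_f$ be the infimum of the Lyapunov exponents along $E^u$ of the periodic orbits of $f$, and put
\[
\theta_f=1-\frac{\log|\mu|}{\chi_f}.
\]

\begin{theorem}[Main Theorem]\label{main}
Under the standing assumption the following hold.
\begin{enumerate}
\item[(1)] $f$ is expanding and $h$ is a topological conjugacy.
\item[(2)] If $r>1$, exactly one of two cases occurs.
\begin{enumerate}
\item[(a)] $\theta_f=\theta_A$, and $h$ is a $C^r$ diffeomorphism (if $r=\kappa$, a $C^s$ diffeomorphism for every $1\le s<\kappa$).
\item[(b)] $\theta_f<\theta_A$, $h$ is not Lipschitz, and for $\theta>\theta_f$ the bundle $E^c$ is not $\theta$-H\"older on any nonempty open set.
\end{enumerate}
\item[(3)] If $r\geq2$, then in case (b) the bundle $E^c$ is $\theta_f$-H\"older and nowhere differentiable.
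\end{enumerate}
\end{theorem}

\begin{remark}
For $r\geq2$, $r\neq\kappa$, it follows that a $C^r$ local diffeomorphism homotopic to $A$ is $C^r$ conjugate to $A$ if and only if it is specially partially hyperbolic and $E^c$ is differentiable at one point. Irrationality is needed already in item (1): take the product of a degree two circle covering that has a sink with a strongly expanding circle map.
\end{remark}

Item (1) is proved in section 3.1, item (2) in sections 3.2 and 3.3, and item (3) in section 3.4. The examples are built in section 3.5.

\section{Preliminary}

We choose linear coordinates in which $\TT^2=\RR^2/\Gamma$, the lattice $\Gamma$ has covolume one, and $A(x,y)=(\mu x,\lambda y)$. We use the Euclidean metric of these coordinates and identify functions on $\TT^2$ with periodic functions on $\RR^2$. Their Fourier coefficients $\hat w(\xi)$ are indexed by the dual lattice $\Gamma^*$, and $A\Gamma^*\subset\Gamma^*$. Put $\Delta=|\lambda\mu|$ and $S_nw=\sum_{j=0}^{n-1}w\circ f^j$. The constant $C$ may change from line to line. We write $X\asymp Y$ if $C^{-1}\leq X/Y\leq C$, and $X=Y\pm\epsilon$ if $|X-Y|\leq\epsilon$.

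Fix a lift $F$ of $f$. It is a diffeomorphism of $\RR^2$, and $F-A$ is periodic. Let $\Lambda>1$ be a Lipschitz constant for $F$ and $F^{-1}$. The semi-conjugacy lifts to
\[
H=(H_1,H_2)=\lim_{n\to\infty}A^{-n}F^n .
\]
This is the only continuous map with $HF=AH$ and $H-\id$ periodic. It is proper and surjective. By \eqref{ph}, and since $f$ is a covering with $\Delta$ sheets,
\begin{equation}\label{norms}
\begin{gathered}
\|Df^n\|\asymp\|Df^n|_{E^u}\|,\qquad \|(Df^n)^{-1}\|^{-1}\asymp\|Df^n|_{E^c}\|,\\
|\det Df^n|\asymp\|Df^n|_{E^c}\|\,\|Df^n|_{E^u}\|,\qquad \int_{\TT^2}|\det Df^n|=\Delta^n .
\end{gathered}
\end{equation}
Let $\LL w(p)=\Delta^{-1}\sum_{q\in\TT^2,\,Aq=p}w(q)$ be the transfer operator of $A$. Then $\LL(w\circ A)=w$ and $\widehat{\LL w}(\xi)=\hat w(A\xi)$.

\begin{lemma}\label{linear}
\begin{enumerate}
\item[(1)] $|\xi_1\xi_2|\geq|\lambda-\mu|^{-1}$ for all nonzero $\xi\in\Gamma^*$. Hence the horizontal and vertical flows on $\TT^2$ are minimal and uniquely ergodic.
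\item[(2)] $\kappa$ is not an integer.
\item[(3)] If $0<\alpha\leq1$ and $w\in C^\alpha(\TT^2)$ has mean zero, then $\|\LL^nw\|_{C^\alpha}\leq C|\mu|^{-n\alpha}$. Hence $\LL^nw\to\int w$ uniformly for every continuous $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The eigenvalues are irrational, so $\xi$ and $A\xi$ are independent vectors of $\Gamma^*$. Thus $|\lambda-\mu||\xi_1\xi_2|=|\det(\xi,A\xi)|\geq1$.

(2) If $\lambda=\pm\mu^k$ with $k\ge1$, Galois conjugation gives $\mu=\pm\lambda^k$, contradicting $|\lambda|>|\mu|>1$.

(3) The inverse branches of $A^n$ contract by $|\mu|^{-n}$. This bounds the $C^\alpha$ seminorm of $\LL^nw$, which controls the norm of a function of mean zero.
\end{proof}

We use two standard facts about the partially hyperbolic diffeomorphism $F$ \cite{HPS,CP}: the bundle $E^u$ is uniquely integrable, and it is H\"older continuous if $r>1$. So $E^u$ is tangent to an $f$-invariant foliation $\FF^u$ of $\TT^2$. From now on, a \emph{leaf} of a foliation of $\TT^2$ means a leaf of its lift to $\RR^2$, unless we call it compact. As for any foliation of the plane, leaves are properly embedded lines and meet a transversal at most once.

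\begin{theorem}[Kneser, see \cite{HH}]\label{kneser}
A foliation of $\TT^2$ that is tangent to a continuous line field and has no compact leaf is the suspension of a circle homeomorphism. In particular it is orientable, and there are a line $\ell$ and a constant $C$ with two properties: every leaf is within Hausdorff distance $C$ of a translate of $\ell$, and the arc of a leaf between $p$ and $q$ has length at most $C(1+|p-q|)$.
\end{theorem}

The next proposition is close to \cite[Section 2]{Yu}. We do not yet need to know which of the two indices occurs.

\begin{proposition}\label{foliation}
Theorem \ref{kneser} applies to $\FF^u$. There is $i\in\{1,2\}$ such that $H$ maps each unstable leaf homeomorphically onto a line on which the $i$-th coordinate is constant. Lebesgue almost every point of $\TT^2$ has exactly one preimage under $h$.
\end{proposition}

\begin{proof}
A compact leaf has a nonzero homology class $\gamma\in\Gamma$. Its image is a compact leaf, equal to it or disjoint from it, so $A\gamma$ is parallel to $\gamma$. This contradicts irrationality. So Theorem \ref{kneser} applies.

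Since $F$ permutes the leaves and $F-A$ is bounded, $\ell$ is an eigendirection of $A$. Let the $i$-th coordinate be constant on $\ell$, and let $\nu$ be the $i$-th diagonal entry of $A$. If $p,q$ lie on one leaf, the $i$-th coordinate of $F^np-F^nq$ is bounded, so $H_i(p)=H_i(q)$. If moreover $H(p)=H(q)$, then $F^np-F^nq$ is bounded. The unstable arcs between these points then have bounded length, so $p=q$. Thus $H$ maps the leaf continuously, injectively and properly into a line, hence homeomorphically onto it.

Suppose that $H_i^{-1}(t)$ contains two leaves $L\neq L'$. Then $F^nL$ and $F^nL'$ lie in the strip $\Sigma_n=\{p:|p_i-\nu^nt|\leq\|H-\id\|_{C^0}\}$. These two leaves cut the plane into three components, while the complement of $\Sigma_n$ has two. So some component $U$ of $\RR^2\setminus(L\cup L')$ satisfies $F^nU\subset\Sigma_n$ for infinitely many $n$. Hence $H_i=t$ on the open set $U$. This can happen for only countably many $t$. For all other $t$, each point with $i$-th coordinate $t$ has a single preimage.
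\end{proof}

For a continuous invariant line field $E$, put
\[
\phi_E=\log|\det Df|-\log\|Df|_E\| .
\]
Then $Df$ multiplies the size of the component normal to $E$ by $e^{\phi_E}$. By \eqref{norms},
\begin{equation}\label{normal}
S_n\phi_{E^u}=\log\|Df^n|_{E^c}\|+O(1),\qquad S_n\phi_{E^c}=\log\|Df^n|_{E^u}\|+O(1).
\end{equation}
We write $d(p,L)$ for the Euclidean distance from a point to a leaf.

\begin{lemma}\label{distance}
Let $\FF$ be an $f$-invariant foliation tangent to a continuous line field $E$. The following hold uniformly in $p$ as $\delta\to0$.
\begin{enumerate}
\item[(1)] There is a leaf $L$ with $d(p,L)=(1+o(1))\delta$.
\item[(2)] If $d(p,L)=\delta$, then $\log d(Fp,FL)=\log\delta+\phi_E(p)+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By uniform continuity, $E$ varies by $o(1)$ on balls of radius $O(\delta)$.

(1) Take the leaf $L$ through a point $z$ at distance $\delta$ from $p$ on the normal to $E_p$. Starting from a point of $L$ nearest to $p$, the leaf crosses this normal at distance $(1+o(1))d(p,L)$ from $p$. The crossing point must be $z$.

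(2) Let $z\in L$ be nearest to $p$. The vector $Fz-Fp$ has length $O(\delta)$, and its component normal to $E_{Fp}$ is at most $(e^{\phi_E(p)}+o(1))\delta$. Moving $Fz$ along $FL$ for a length $O(\delta)$ cancels the tangential component and changes the normal one by $o(\delta)$. This gives one inequality. The same argument for $F^{-1}$ gives the other.
\end{proof}

Once $f$ is known to be expanding, we will use the following classical facts.

\begin{theorem}[see \cite{Sigmund} and {\cite[Chapters 11, 12]{VO}}]\label{classical}
Let $f$ be a $C^1$ expanding map of $\TT^2$ with $\Delta$ sheets.
\begin{enumerate}
\item[(1)] (Specification.) For any nonempty open set $U$, the measures carried by periodic orbits that meet $U$ are dense among the invariant probability measures.
\item[(2)] (Liv\v{s}ic.) A H\"older function whose sums over all periodic orbits vanish equals $v-v\circ f$ for a continuous function $v$.
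\item[(3)] The topological entropy is $\log\Delta$. Each H\"older function has a unique equilibrium state. If that state has entropy $\log\Delta$, the function is a constant plus $v-v\circ f$ with $v$ continuous. If $f$ is $C^r$ with $r>1$, then $-\log|\det Df|$ has pressure zero.
\end{enumerate}
\end{theorem}

\section{Proof of main theorem}

\subsection{Topological conjugacy}

Our main tool applies to foliations with the following weak transverse regularity. It will be used first for the unstable foliation and later for the center foliation.

\begin{definition}
A foliation is \emph{almost Lipschitz} if for all $R>0$ and $0<\epsilon<1$ there is $C$ such that
\[
d(q,L)\leq C\,d(p,L)^{1-\epsilon}
\]
whenever $p,q$ lie on one leaf, $|p-q|\leq R$, and $L$ is a leaf with $d(p,L)\leq1$.
\end{definition}

As in \cite{AGGS,GX}, we let the preimages of a point play the role of a stable leaf. Relation \eqref{four} below is then a rough form of the vanishing of a periodic cycle functional \cite{KK}. We exploit it by averaging over all preimages.

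\begin{proposition}\label{average}
Let $\FF$ be an $f$-invariant foliation tangent to a continuous line field $E$. Assume that $H$ maps each leaf homeomorphically onto a line parallel to a fixed unit coordinate vector $e$. If $\FF$ is almost Lipschitz, then $\frac1nS_n\phi_E$ converges uniformly to a constant.
\end{proposition}

\begin{proof}
Write $\phi=\phi_E$. By Proposition \ref{foliation}, exactly one probability measure $\mm$ is mapped by $h$ to Lebesgue measure. By compactness, any sequence of probability measures whose images converge to Lebesgue measure converges to $\mm$. Put $\chi=\int\phi\,d\mm$. All error terms below are uniform in the points involved.

\emph{Step 1: two averages.} Since $H(F^{-j}(z+\gamma))=A^{-j}(Hz+\gamma)$ for $\gamma\in\Gamma$, the map $h$ sends $f^{-j}(z)$ bijectively onto $A^{-j}(hz)$. By Lemma \ref{linear}(3), the mean of $\phi$ on $f^{-j}(z)$ tends to $\chi$ uniformly in $z$. Therefore
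\begin{equation}\label{av1}
\Delta^{-n}\sum_{f^nw=z}S_n\phi(w)=\sum_{j=1}^n\Delta^{-j}\sum_{f^jw=z}\phi(w)=n\chi+o(n).
\end{equation}
For $p\in\RR^2$ and $t\in[0,1]$, let $p_t$ be the point on the leaf of $p$ with $H(p_t)=H(p)+te$. The path $t\mapsto H(F^jp_t)$ is a linearly parametrized segment parallel to $e$, of length at least $|\mu|^j$. By unique ergodicity, $\int_0^1\phi(F^jp_t)\,dt\to\chi$ uniformly in $p$. Therefore
\begin{equation}\label{av2}
\int_0^1S_n\phi(p_t)\,dt=n\chi+o(n).
\end{equation}

\emph{Step 2: a four-point relation.} Let $q=p_t$ and $\gamma\in\Gamma$, and put $G(w)=F^{-n}(F^nw+\gamma)$. We claim that, uniformly in $p,t,\gamma$,
\begin{equation}\label{four}
S_n\phi(q)-S_n\phi(p)=S_n\phi(Gq)-S_n\phi(Gp)+o(n).
\end{equation}
The map $G$ permutes the leaves, is $\Lambda^{2n}$-bi-Lipschitz, and satisfies $HG=H+A^{-n}\gamma$. So both $|p-q|$ and $|Gp-Gq|$ are at most $1+2\|H-\id\|_{C^0}$. Choose a leaf $L$ with $d(p,L)=(1+o(1))\Lambda^{-3n}$. For large $n$, $d(Gp,GL)$ lies between $\frac12\Lambda^{-5n}$ and $2\Lambda^{-n}$. The almost Lipschitz property, used in both directions, gives
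\begin{equation}\label{sides}
\log d(q,L)=\log d(p,L)+o(n),\qquad \log d(Gq,GL)=\log d(Gp,GL)+o(n).
\end{equation}
Let $w\in\{p,q\}$. For $0\leq j\leq n$, the distances $d(F^jw,F^jL)$ and $d(F^jGw,F^jGL)$ are at most $\Lambda^{2n}d(w,L)=o(1)$. For $j=n$ they are equal, because $F^nG=F^n+\gamma$. So Lemma \ref{distance}(2) gives
\[
\log d(w,L)+S_n\phi(w)=\log d(Gw,GL)+S_n\phi(Gw)+o(n).
\]
Subtracting the equations for $w=q$ and $w=p$ and using \eqref{sides}, we get \eqref{four}.

\emph{Step 3: averaging.} As $\gamma$ runs over representatives of $\Gamma/A^n\Gamma$, the projection of $Gp$ runs over $f^{-n}(f^np)$, and likewise for $q$. Averaging \eqref{four} and using \eqref{av1} gives $S_n\phi(p_t)-S_n\phi(p)=o(n)$. Integrating in $t$ and using \eqref{av2} gives $S_n\phi(p)=n\chi+o(n)$.
\end{proof}

From now on $\psi=\log\|Df|_{E^u}\|$.

\begin{lemma}\label{unstableAL}
The foliation $\FF^u$ is almost Lipschitz.
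\end{lemma}

\begin{proof}
Let $\phi=\phi_{E^u}$. By \eqref{ph} and \eqref{normal}, $S_j(\psi-\phi)\geq aj-C$. Fix $R$ and $0<\epsilon<a/8$, and let $\eta\in(0,1)$ be small in terms of $\epsilon$. Take $p,q,L$ as in the definition, with $p\neq q$ and $p\notin L$. Put
\[
\delta_j=d(F^{-j}p,F^{-j}L),\qquad\delta'_j=d(F^{-j}q,F^{-j}L),
\]
and let $l_j$ be the length of the unstable arc from $F^{-j}p$ to $F^{-j}q$. Note that $\delta'_j\leq\delta_j+l_j$. By Theorem \ref{kneser} and \eqref{ph}, $l_j\leq\eta$ for all $j\geq j_0(R,\eta)$. Since $F^{j_0}$ is bi-Lipschitz and only small distances matter, we may assume that $j_0=0$ and $\delta_0\leq1$.

Let $N\leq\infty$ be the first index with $\delta_N\geq l_N$. For $j<N$ we have $\delta_j,\delta_j'\leq2\eta$. By Lemma \ref{distance} and uniform continuity, with $w=F^{-j-1}p$,
\[
\log\frac{\delta_{j+1}}{\delta_j}=-\phi(w)\pm\epsilon,\qquad
\log\frac{\delta'_{j+1}}{\delta'_j}=-\phi(w)\pm\epsilon,\qquad
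\log\frac{l_{j+1}}{l_j}=-\psi(w)\pm\epsilon .
\]
So $0>\log(\delta_j/l_j)\geq\log\delta_0+aj/2-C$ for $j<N$, which gives $N\leq C+\frac2a\log(1/\delta_0)$. Since $\delta'_N\leq2\delta_N$, we conclude that $\delta'_0\leq2e^{2\epsilon N}\delta_0\leq C\delta_0^{1-4\epsilon/a}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conjugacy} and of Theorem \ref{main}(1)]
By the last two results and \eqref{normal}, $\frac1n\log\|Df^n|_{E^c}\|$ converges uniformly to a constant $\chi$. The mean of $DF^n$ over $\TT^2$ is $A^n$, so $\int\|Df^n\|\geq|\lambda|^n$. By \eqref{norms}, $\Delta^n\geq e^{n\chi-o(n)}|\lambda|^n$. Hence $\chi\leq\log|\mu|$.

Let $i$ be as in Proposition \ref{foliation}, so that $H_iF=\nu H_i$ with $\nu\in\{\mu,\lambda\}$. There is a point near which $H_i$ is not constant. By Peano's theorem, some compact arc $I$ tangent to $E^c$ passes through it. The unstable leaves through $I$ cover a neighborhood of the point, so $H_i$ is not constant on $I$. Hence the length of $F^nI$ is at least $C^{-1}|\nu|^n-C$, and $\chi\geq\log|\nu|$. It follows that $\nu=\mu$, $i=1$ and $\chi=\log|\mu|>0$.

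By \eqref{norms}, $f$ is expanding and the Lipschitz constant of $F^{-n}$ tends to zero. If $H(p)=H(q)$, then $F^np-F^nq$ is bounded, so $p=q$. Thus $H$ and $h$ are homeomorphisms.
\end{proof}

The proof shows that the unstable leaves are the level sets of $H_1$. If $I$ is a compact arc tangent to $E^c$, then $F^nI$ has length $o(|\lambda|^n)$, so $H_2$ is constant on $I$. Such arcs pass through every point, and the level sets of $H_2$ are topological lines. So these level sets are the leaves of an invariant foliation $\FF^c$ tangent to $E^c$.

\subsection{Differentiable conjugacy}

By Theorem \ref{classical}(1), $\chi_f$ is the minimum of $\int\psi$ over all invariant probability measures, so $\min S_n\psi=n\chi_f+o(n)$. Then \eqref{ph}, \eqref{norms} and Theorem \ref{conjugacy} give $\log|\mu|<\chi_f\leq\log|\lambda|$, that is, $0<\theta_f\leq\theta_A$. The two cases of Theorem \ref{main} will be distinguished by the condition
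\begin{equation}\label{U}
\tfrac1nS_n\psi\to\log|\lambda|\quad\text{uniformly on }\TT^2. \tag{U}
\end{equation}
It is invariant under $C^1$ conjugacy, and it implies $\theta_f=\theta_A$.

\begin{proposition}\label{criteria}
Each of the following implies \eqref{U}.
\begin{enumerate}
\item[(1)] $\FF^c$ is almost Lipschitz.
\item[(2)] $E^c$ is $\theta$-H\"older on a nonempty open set $U$, for some $\theta>\theta_f$.
\item[(3)] $r>1$ and $\theta_f=\theta_A$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{norms} and Theorem \ref{conjugacy}, if $\frac1nS_n\psi$ converges uniformly to a constant, that constant is $\log|\lambda|$.

(1) Apply Proposition \ref{average} to $\FF^c$ and use \eqref{normal}.

(2) We show that $\FF^c$ is almost Lipschitz. We may assume $\theta<1$. By Theorem \ref{classical}(1), $U$ contains a periodic point, of period $m$ and unstable exponent $\chi_0$, with
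\[
b:=m\big(\log|\mu|-(1-\theta)\chi_0\big)>0 .
\]
Let $z$ be a lift of this point, and let $G$ be the inverse of the lift of $f^m$ that fixes $z$. Then $G^j\to z$ uniformly on bounded sets.

Fix $R$ and $0<\epsilon<b/8$. Take $p,q,L$ as in the definition, with $p\neq q$ and $p\notin L$. After a translation by $\Gamma$, the center arc $I=H^{-1}[Hp,Hq]$ lies in a bounded set that depends only on $R$. Put $\delta_j=d(G^jp,G^jL)$ and $\delta'_j=d(G^jq,G^jL)$, and let $l_j$ be the length of $G^jI$. We first apply a power of $G$ that depends only on $R$ and $\epsilon$. This lets us assume that, for all $j\geq0$, the arc $G^jI$ is as close to $z$, and $\delta_j,\delta'_j,l_j$ are as small, as we wish. Lemma \ref{distance} and Theorem \ref{conjugacy} then give
\[
\log\frac{\delta_{j+1}}{\delta_j}=-m\chi_0\pm\epsilon,\qquad
\log\frac{\delta'_{j+1}}{\delta'_j}=-m\chi_0\pm\epsilon,\qquad
\log\frac{l_{j+1}}{l_j}=-m\log|\mu|\pm\epsilon .
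\]
Hence $l_N\leq\delta_N^{1-\theta}$ for $N=\lceil\frac2b\log(1/\delta_0)\rceil$.

Parametrize $G^NI$ by arc length as $c(t)$. The function $u(t)=d(c(t),G^NL)$ is positive and Lipschitz. Both $c(t)$ and a nearest point of $G^NL$ project into $U$, so suitably oriented unit tangent vectors of their leaves differ by at most $Cu(t)^\theta$. Moving both points at unit speed, in either direction, shows that $|u'|\leq Cu^\theta$ almost everywhere. Thus $u^{1-\theta}$ is $C$-Lipschitz, and
\[
(\delta'_N)^{1-\theta}\leq\delta_N^{1-\theta}+Cl_N\leq C\delta_N^{1-\theta}.
\]
Therefore $\delta'_0\leq Ce^{2\epsilon N}\delta_0\leq C\delta_0^{1-4\epsilon/b}$, as required.

(3) Here $\chi_f=\log|\lambda|$. The equilibrium state of $-\log|\det Df|$ has entropy equal to its integral of $\log|\det Df|$, which is at least $\log|\mu|+\chi_f=\log\Delta$. By Theorem \ref{classical}(3), $\log|\det Df|$ is a constant plus a continuous coboundary. With Theorem \ref{conjugacy}, this shows that $\frac1nS_n\psi$ converges uniformly to a constant.
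\end{proof}

\begin{proof}[Proof of Theorem \ref{differentiability}(3)]
Since $\theta>\theta_A\geq\theta_f$, condition \eqref{U} holds. Let $I$ be a center or unstable arc, let $\nu$ be the corresponding eigenvalue of $A$, and suppose that $H(I)$ has small length $t$. Choose $n$ with $1\leq|\nu|^nt<|\nu|$. By uniform continuity of $H^{\pm1}$ and of the two line fields, $F^nI$ has length $\asymp1$. So $I$ has length $|\nu|^{-n+o(n)}=t^{1+o(1)}$. Two nearby points $p,q$ are joined by a short center arc followed by a short unstable arc, of total length $\asymp|p-q|$. Hence $|p-q|=|Hp-Hq|^{1+o(1)}$ uniformly as $|p-q|\to0$.
\end{proof}

In the rest of this subsection $1<r<\infty$. The case $r=\infty$ follows by letting $r$ increase. Let $z$ be the unique fixed point of $F$. The next lemma is the estimate behind the classical linearization theorem of Koenigs.

\begin{lemma}\label{contraction}
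For $|\mu|^{-1}<t<1$ there is a closed neighborhood $B$ of $z$ with the following property. Let $0<s\leq r$, $w\in C^s(B)$ and $w(z)=0$. Then $\|w\circ F^{-n}\|_{C^s(B)}\leq Ct^{n\min\{s,1\}}$. If also $s>1$ and $Dw(z)=0$, then $\|w\circ F^{-n}\|_{C^s(B)}\leq Ct^{n\min\{s,2\}}$.
\end{lemma}

\begin{proof}
Take affine coordinates centered at $z$ in which $M=DF^{-1}(z)$ is diagonal. By Theorem \ref{conjugacy}, $\|M\|=|\mu|^{-1}$. Let $B$ be the unit ball. After a dilation, $N=F^{-1}-M$ is as small as we wish in $C^r(B)$. By Taylor's formula, the two asserted bounds hold for $w(t^n\,\cdot)$ in place of $w\circ F^{-n}$, with $C$ proportional to $\|w\|_{C^s(B)}$. In particular the maps $t^{-n}N(t^n\,\cdot)$ are uniformly small in $C^r(B)$.

The maps $\Phi_n=t^{-n}F^{-n}$ satisfy $\Phi_{n+1}=t^{-1}M\Phi_n+t^{-n-1}N(t^n\Phi_n)$, and $\|t^{-1}M\|<1$. By induction, $\Phi_n(B)\subset B$ and $\|\Phi_n\|_{C^r(B)}\leq\|\id\|_{C^r(B)}$. It remains to write $w\circ F^{-n}=w(t^n\,\cdot)\circ\Phi_n$.
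\end{proof}

The following proposition does not use \eqref{U}. It proves Theorem \ref{differentiability}(1).

\begin{proposition}\label{normalform}
The function $H_1$ is a $C^r$ submersion. There is a $C^r$ diffeomorphism $\Psi=(H_1,Y)$ of $\RR^2$, with $\Psi-\id$ periodic, which conjugates $F$ to a map
\begin{equation}\label{skew}
(x,y)\mapsto(\mu x,g(x,y)),\qquad g-\lambda y\ \text{ periodic and }C^r .
\end{equation}
\end{proposition}

\begin{proof}
By Theorem \ref{conjugacy} and the Liv\v{s}ic theorem, $\phi_{E^u}=\log|\mu|+v-v\circ f$ with $v$ continuous. In particular $\|DF^{-n}\|\leq C|\mu|^{-n}$. Since $\FF^u$ is orientable, there is a continuous periodic $1$-form $\zeta$ with kernel $E^u$ and norm $e^v$. It satisfies $F^*\zeta=\mu_0\zeta$, where $\mu_0\in\{\mu,-\mu\}$.

Put $V_0(p)=\zeta_z(p-z)$ and $V_n=\mu_0^nV_0\circ F^{-n}$. The function $w=V_1-V_0$ vanishes at $z$ together with its derivative, and
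\begin{equation}\label{koenigs}
V_n=V_0+\sum_{j=0}^{n-1}\mu_0^j\,w\circ F^{-j}.
\end{equation}
Choose $t$ in Lemma \ref{contraction} with $|\mu|t^{\min\{r,2\}}<1$. Then $V_n$ converges in $C^r(B)$. Since $V_{n+j}=\mu_0^jV_n\circ F^{-j}$, it converges in $C^r$ on every compact set. The limit $V$ satisfies $V\circ F=\mu_0V$. Regarding $\zeta_z$ as a constant form, we have
\[
dV_n-\zeta=\mu_0^n(F^{-n})^*(\zeta_z-\zeta)\to0
\]
pointwise. So $dV=\zeta$, and $V$ is a linear function $\ell$ plus a periodic one. As $V$ has no critical point, $\ell\neq0$. From $\ell\circ A=\mu_0\ell$ we get $\mu_0=\mu$ and $\ell=cx$ with $c\neq0$. The bounded function $V-cH_1$ is multiplied by $\mu$ when composed with $F$, so it vanishes. This proves the first assertion.

Let $X$ be the unit vector field along $E^u$ in whose direction $H_2$ increases, and let $X^t$ be its flow. Put $Y_0=\int_0^1H_2\circ X^t\,dt$. Then $Y_0-y$ is continuous and periodic, and $XY_0=H_2\circ X^1-H_2$ is continuous and positive. The foliation $\FF^u$ now has $C^1$ charts. Mollifying in these charts and using a partition of unity, we approximate $Y_0-y$, together with its derivative along $X$, uniformly by $C^1$ periodic functions. We approximate these in $C^1$ by trigonometric polynomials. This gives $Y$ with $XY>0$ and $Y-y$ a trigonometric polynomial.

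The map $\Psi=(H_1,Y)$ descends to a local diffeomorphism of $\TT^2$ homotopic to the identity, so it is a diffeomorphism. The form \eqref{skew} follows from $H_1F=\mu H_1$.
\end{proof}

We now replace $F$ by $\Psi F\Psi^{-1}$ and $H$ by $H\Psi^{-1}$. So $F$ has the form \eqref{skew}, $E^u$ is vertical, and $E^c$ is spanned by $(1,\sigma)$ for a continuous periodic function $\sigma$. Write $K=H^{-1}$ as $K(x,y)=(x,k(x,y))$. Then $k-y$ is periodic and
\begin{equation}\label{keq}
k\circ A=g\circ K .
\end{equation}

\begin{proposition}\label{C1}
Assume \eqref{U}. Then $H$ is a $C^1$ diffeomorphism, and $\rho=\partial_yH_2$ is positive and $C^{r-1}$.
\end{proposition}

\begin{proof}
The function $g_y$ has no zero and has mean $\lambda$. So $w=\log(g_y/\lambda)$ is defined and $C^{r-1}$. By \eqref{U} its sums over periodic orbits vanish. The Liv\v{s}ic theorem gives a positive continuous periodic function $\rho$ of mean one with $g_y\cdot\rho\circ F=\lambda\rho$. We have $w(z)=0$ and
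\begin{equation}\label{density}
\log\rho=\log\rho(z)-\sum_{n\geq1}w\circ F^{-n}.
\end{equation}
By Lemma \ref{contraction}, $\rho$ is $C^{r-1}$ near $z$. The equation $\rho=(\lambda\rho/g_y)\circ F^{-1}$ extends this to $\RR^2$.

Let $I$ be a vertical segment from $p$ to $q$. By unique ergodicity of the vertical flow,
\[
\int_I\rho\,dy=\lambda^{-n}\int_{F^nI}\rho\,dy=(1+o(1))\lambda^{-n}\int_{F^nI}dy\longrightarrow H_2(q)-H_2(p).
\]
Thus $\partial_yH_2=\rho$ and $k_y=1/(\rho\circ K)>0$. The graphs of the functions $k(\cdot,y)$ are the center leaves, so $k_x=\sigma\circ K$. Both partial derivatives are continuous, so $K$ is a $C^1$ diffeomorphism.
\end{proof}

For higher derivatives we obtain a twisted cohomological equation over $A$. Below the regularity $\kappa$ we solve it along forward orbits, and above $\kappa$ we solve it with the transfer operator. A ratio of exponents such as $\kappa$ is the threshold familiar from de la Llave's examples \cite{dlL}. Irrationality is what allows us to cross it. For $C^\infty$ bootstrap results for toral automorphisms, see \cite{G,KSW}.

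\begin{proposition}\label{bootstrap}
Assume \eqref{U}. If $r\neq\kappa$, then $k$ is $C^r$. If $r=\kappa$, then $k$ is $C^s$ for all $s<\kappa$.
\end{proposition}

\begin{proof}
Suppose that $k\in C^m$ for an integer $1\leq m<r$, and put $\alpha=\min\{1,r-m\}$. Then $k_y=1/(\rho\circ K)\in C^{m-1+\alpha}$. Differentiating \eqref{keq} gives
\[
\mu^m(\partial_x^mk)\circ A=(g_y\circ K)\,\partial_x^mk+Q,\qquad \lambda\,k_y\circ A=(g_y\circ K)\,k_y .
\]
Here $Q$ is a polynomial in the $\partial_x^jk$ with $1\leq j<m$ and in the derivatives of $g$ of orders $1$ to $m$, composed with $K$. So $Q$ is periodic and $C^\alpha$. Dividing the first equation by the second, we get
\begin{equation}\label{twisted}
w-\tau\,w\circ A=P,\qquad w=\frac{\partial_x^mk}{k_y},\quad\tau=\frac{\mu^m}{\lambda},\quad P=-\frac{Q}{\lambda\,k_y\circ A}\in C^\alpha(\TT^2).
\end{equation}
Note that $|\tau|=|\mu|^{m-\kappa}$.

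\emph{Step 1: if $0<\beta\leq\alpha$ and $m+\beta<\kappa$, then $k\in C^{m+\beta}$.}
Since $|\tau||\mu|^\beta<1$, the series $w=\sum_{n\geq0}\tau^nP\circ A^n$ shows that $w$ is uniformly $C^\beta$ in the variable $x$. For $\beta=1$ it shows that $w_x$ is continuous on $\TT^2$. The same is then true of $v=\partial_x^mk=wk_y$. The other derivatives of $k$ of order $m$ are derivatives of $k_y$ of order $m-1$, so they are $C^\alpha$. It remains to treat $v$ in the variable $y$.

If $\beta=1$, then $k_y\in C^m$, so $v_y=\partial_x^mk_y$ exists and is continuous. If $\beta<1$, we need an elementary case of Journ\'e's lemma \cite{J}. The function $W=\partial_x^{m-1}k$ is $C^1$, with $W_x=v$ and $W_y\in C^\beta$. Integrating $dW$ around a square of side $t$ gives
\[
\int_0^t\big(v(x+u,y+t)-v(x+u,y)\big)\,du=\int_0^t\big(W_y(x+t,y+u)-W_y(x,y+u)\big)\,du .
\]
The right side is $O(t^{1+\beta})$, and the left side is $t\,(v(x,y+t)-v(x,y))+O(t^{1+\beta})$. So $v\in C^\beta$.

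\emph{Step 2: if $m+\alpha>\kappa$, then $k\in C^{m+\alpha}$.}
There is $\beta\geq0$ with $w\in C^\beta$ and $|\tau||\lambda|^\beta>1$. Indeed $m\neq\kappa$. If $m>\kappa$, take $\beta=0$. If $m<\kappa$, take $(\kappa-m)/\kappa<\beta<\kappa-m$ and use Step 1.

Equation \eqref{twisted} remains true after subtracting from $w$ and $P$ their means, so assume that both means are zero. Applying $\LL$ gives $\tau w=\LL w-\LL P$, and hence
\[
w=\tau^{-n}\LL^nw-\sum_{j=1}^n\tau^{-j}\LL^jP .
\]
Since $|\tau||\mu|^\alpha>1$, the sum converges in $C^\alpha$ as $n\to\infty$, by Lemma \ref{linear}(3). For $\xi\neq0$ we have $\xi_2\neq0$ by Lemma \ref{linear}(1). So the Fourier coefficient of the first term satisfies
\[
|\tau^{-n}\hat w(A^n\xi)|\leq C|\tau|^{-n}|\lambda^n\xi_2|^{-\beta}\to0 .
\]
Therefore $w=-\sum_{j\geq1}\tau^{-j}\LL^jP\in C^\alpha$. All derivatives of $k$ of order $m$ are now $C^\alpha$.

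Starting from $m=1$, the two steps take us from $C^m$ to $C^{m+\alpha}$ unless $m+\alpha=\kappa$. As $\kappa$ is not an integer, this exception arises only at the last stage and only if $r=\kappa$. In that case Step 1 applies to every $\beta<\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2) and Theorem \ref{differentiability}(2) for $r\neq\omega$]
We return to the original coordinates. If \eqref{U} holds, Propositions \ref{normalform}, \ref{C1} and \ref{bootstrap} and the inverse function theorem give case (a).

If \eqref{U} fails, Proposition \ref{criteria} gives $\theta_f<\theta_A$ and the assertion about $E^c$ in case (b). Some periodic point then has unstable exponent $\chi_0<\log|\lambda|$. Pull back an unstable arc $n$ times along its orbit. The resulting arc has length $e^{-n\chi_0+o(n)}$, while its image under $H$ is a segment of length $\asymp|\lambda|^{-n}$. So $h$ is not Lipschitz, and case (b) holds.

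Finally, the hypothesis of Theorem \ref{differentiability}(2) excludes case (b).
\end{proof}

\subsection{Analytic conjugacy}

Let $r=\omega$, and fix $t$ with $|\mu|^{-1}<t<|\mu|^{-1/2}$. In a suitable norm, $F^{-1}$ extends holomorphically to a small complex ball around $z$ on which $|F^{-1}p-z|\leq t|p-z|$. On this ball the terms of \eqref{koenigs} are $O(|\mu|^jt^{2j})$. So $H_1$ is analytic near $z$, and by $H_1=\mu H_1\circ F^{-1}$ it is analytic everywhere. Thus $\Psi$ is analytic, which proves Theorem \ref{differentiability}(1) for $r=\omega$.

Now pass to the form \eqref{skew} and assume \eqref{U}. The terms of \eqref{density} are $O(t^n)$ on a small complex ball, so $\rho$ is analytic for the same reason. The periodic function $u=H_2-y$ satisfies $u_y=\rho-1$. By Lemma \ref{linear}(1), for $\xi\neq0$,
\[
|\hat u(\xi)|=\frac{|\hat\rho(\xi)|}{2\pi|\xi_2|}\leq C|\xi|\,|\hat\rho(\xi)| .
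\]
These coefficients decay exponentially, so $H$ is an analytic diffeomorphism. The argument when \eqref{U} fails is unchanged. This completes the proofs of Theorem \ref{main}(2) and Theorem \ref{differentiability}.

\subsection{Regularity of the center bundle}

We prove Theorem \ref{main}(3). Since $r\geq2$, the change of coordinates $\Psi$ preserves H\"older continuity and differentiability of line fields. So we may assume \eqref{skew}. The slope $\sigma$ of $E^c$ satisfies
\begin{equation}\label{slope}
\sigma=-\frac{g_x}{g_y}+\frac{\mu}{g_y}\,\sigma\circ F ,
\end{equation}
an equation with $C^1$ periodic coefficients. Dichotomies for such Weierstrass-type invariant graphs are well known, see \cite{DGGJ}, and we use the same kind of rescaling argument.

Put $J_n=\prod_{j=0}^{n-1}g_y\circ F^j$. As $\log|g_y|$ is Lipschitz and $F^{-j}$ contracts exponentially,
\begin{equation}\label{distortion}
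\big|\log|J_n(p)|-\log|J_n(q)|\big|\leq C|F^np-F^nq| .
\end{equation}

\begin{lemma}
For all $p,q\in\RR^2$ and $n\geq0$ we have $|J_n(p)|\geq C^{-1}e^{n\chi_f}$ and
\begin{equation}\label{telescope}
\Big|\sigma(p)-\sigma(q)-\frac{\mu^n}{J_n(p)}\big(\sigma(F^np)-\sigma(F^nq)\big)\Big|\leq C|\mu|^n|p-q| .
\end{equation}
\end{lemma}

\begin{proof}
Choose $\gamma\in\Gamma$ with $|F^np-p-\gamma|\leq C$. For large $n$, the map $F^{-n}(\cdot+\gamma)$ is $\frac12$-Lipschitz. Its fixed point $p'$ projects to a periodic point and satisfies $|F^np-F^np'|\leq C$. So \eqref{distortion} gives the first inequality.

Next, $\min\{1,|F^jp-F^jq|\}\leq C|J_j(p)||p-q|$. To see this, apply \eqref{distortion} and $\|DF^j\|\asymp|J_j|$ on the longest initial part of the segment $[p,q]$ whose image stays in the unit ball around $F^jp$. By \eqref{slope}, the left side of \eqref{telescope} for $n=1$ is at most $C\min\{1,|p-q|\}$. By iteration, for general $n$ it is at most
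\[
C\sum_{j=0}^{n-1}\frac{|\mu|^j}{|J_j(p)|}\min\{1,|F^jp-F^jq|\}\leq C|\mu|^n|p-q| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
For $0<|p-q|<1$, choose $n$ with $e^{-n\chi_f}\asymp|p-q|$. Since $\sigma$ is bounded, the lemma gives $|\sigma(p)-\sigma(q)|\leq C|\mu|^n|p-q|\leq C|p-q|^{\theta_f}$.

Suppose that $\sigma$ is differentiable at $p_0$. Then $|\sigma(p)-\sigma(p_0)|\leq M|p-p_0|$ for some $M$ and all $p$. Fix $R>0$. Let $P=F^np$ and $Q=F^nq$ lie on the vertical line through $F^np_0$, within distance $R$ of that point, with $|P-Q|\leq1$. By \eqref{distortion},
\[
|p-p_0|+|q-p_0|\leq\frac{C_R}{|J_n(p)|},\qquad |p-q|\leq\frac{C|P-Q|}{|J_n(p)|}.
\]
So \eqref{telescope} gives
\[
|\sigma(P)-\sigma(Q)|\leq C_RM|\mu|^{-n}+C|P-Q|,
\]
with $C$ independent of $R$. Let $n\to\infty$ along a sequence for which $f^np_0$ converges in $\TT^2$, and then let $R\to\infty$. We find that $\sigma$ is $C$-Lipschitz on a whole vertical line. That line is dense in $\TT^2$, so $\sigma$ is $C$-Lipschitz on every vertical line.

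Center leaves are graphs of solutions of $y'=\sigma(x,y)$. By Gronwall's inequality, the vertical distance between two of them changes by a factor of at most $e^{CR}$ over an interval of length $R$. As $\sigma$ is bounded, the vertical distance from $p$ to a leaf $L$ is comparable to $d(p,L)$. So $\FF^c$ is almost Lipschitz, and \eqref{U} holds by Proposition \ref{criteria}. This is impossible in case (b).
\end{proof}

\subsection{Optimality}

Every map of the form \eqref{skew} with $\min|g_y|>|\mu|$ is specially partially hyperbolic. Indeed, the vertical direction is invariant, and \eqref{slope} has a continuous periodic solution by the contraction principle.

\begin{proof}[Proof of Theorem \ref{sharp}(1)]
Fix $\xi\in\Gamma^*\setminus\{0\}$ and take $g(p)=\lambda y+t\sin(2\pi\xi\cdot p)$ with $t\neq0$ small. The unstable eigenvalue at the fixed point $0$ is $\lambda+2\pi t\xi_2$. So \eqref{U} fails, $h$ is not Lipschitz, and $E^c$ is $\theta_f$-H\"older. As $t\to0$, we have $\chi_f\to\log|\lambda|$ and $\theta_f\to\theta_A$.
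\end{proof}

The other two examples come from approximation by conjugation, in the manner of Anosov and Katok \cite{AK}. We treat them together. Let
\[
(r,e,\nu)=\big(1,(1,0),\mu\big)\qquad\text{or}\qquad(r,e,\nu)=\big(\kappa,(0,1),\lambda\big).
\]
In both cases $Ae=\nu e$ and $|\nu|=|\mu|^r$. For periodic maps, $\|\cdot\|_r$ denotes the Lipschitz norm if $r=1$ and the $C^\kappa$ norm if $r=\kappa$, with the value $+\infty$ allowed. It is lower semicontinuous under uniform convergence.

\begin{lemma}\label{block}
For every $M>0$ there are $C^\infty$ diffeomorphisms $K_N=\id+\eta_Ne$, with $\eta_N$ periodic and $N$ large, such that:
\begin{enumerate}
\item[(1)] $K_N^{-1}\to\id$ uniformly, and $M\leq\|K_N^{-1}-\id\|_r\leq C(M)$;
\item[(2)] $K_NAK_N^{-1}\to A$ in $C^r$ as $N\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lattice directions are dense, so there is $\xi\in\Gamma^*$ with $\xi_1\geq N$ and $|\lambda|^N|\xi_2|\leq\xi_1$. For $0\leq j\leq N$ put
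\[
u_j(p)=\frac{\sin(2\pi A^j\xi\cdot p)}{2\pi\,\nu^j\xi_1^{\,r}},
\]
so that $u_j\circ A=\nu u_{j+1}$ for $j<N$. We take $\eta=\eta_N=\sum_{j=0}^{N-1}c_ju_j$ and set $c_{-1}=c_N=0$. Then
\begin{equation}\label{commutator}
K_NAK_N^{-1}-A=\big((\eta\circ A-\nu\eta)\circ K_N^{-1}\big)e,\qquad \eta\circ A-\nu\eta=\nu\sum_{j=0}^N(c_{j-1}-c_j)u_j .
\end{equation}

\emph{The case $r=1$.} Here $\partial_xu_j=\cos(2\pi A^j\xi\cdot p)$, $|\partial_yu_j|\leq1$ and $|u_j|\leq1/N$. Take $c_j=-\frac{M}{(M+1)N}$ for $0\leq j<N$. Then $1+\eta_x\geq1/(M+1)$, with equality at $0$. So $K_N$ is a diffeomorphism satisfying (1). Only two terms of the last sum in \eqref{commutator} are nonzero, and they are $O(1/N)$ in $C^1$. This gives (2).

\emph{The case $r=\kappa$.} Put $n_j=|\mu|^j\xi_1$. Then $n_j\leq|A^j\xi|\leq2n_j$, and $u_j$ has amplitude $n_j^{-\kappa}/2\pi$. We have the usual estimate for lacunary series,
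\[
\Big\|\sum_{j=0}^Nb_ju_j\Big\|_\kappa\asymp\max_j|b_j| ,
\]
with constants independent of $N$. The lower bound is the decay of the Fourier coefficients of a $C^\kappa$ function. For the upper bound, let $m=\lfloor\kappa\rfloor$. Over a distance $\delta$, the $m$-th derivatives of $u_j$ vary by at most $Cn_j^{m-\kappa}\min\{1,n_j\delta\}$. Since $0<\kappa-m<1$, these numbers sum to at most $C\delta^{\kappa-m}$.

Take $c_j=M'\min\{j,N-j\}/N$ for $0\le j<N$. Then $\|\eta\|_\kappa\asymp M'$, whereas
\[
\|\eta\circ A-\lambda\eta\|_\kappa\leq CM'/N,\qquad\|\eta\|_{C^1}\leq CM'N^{1-\kappa}.
\]
For large $N$, the map $K_N$ is $C^1$ close to the identity. It is then a diffeomorphism, and each of the norms $\|K_N^{\pm1}-\id\|_\kappa$ is bounded in terms of the other. So (1) holds if $M'$ is large in terms of $M$, and (2) follows from \eqref{commutator}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(2) and (3)]
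Put $s=0$ if $r=1$, and $s=1+\theta_A=2-1/\kappa$ if $r=\kappa$. In both cases $s<r$. Fix a small $\epsilon_0>0$. Starting from $G_0=\id$ and $F_0=A$, define
\[
G_i=K_N^{-1}G_{i-1},\qquad F_i=G_i^{-1}AG_i=G_{i-1}^{-1}(K_NAK_N^{-1})G_{i-1},
\]
with $M$ and $N$ in Lemma \ref{block} chosen as follows. Since $G_{i-1}$ is a fixed smooth diffeomorphism and $K_N^{-1}=G_iG_{i-1}^{-1}$, a large $M$ forces $\|G_i-\id\|_r>i$. By interpolation, $K_N^{-1}\to\id$ in $C^s$. So a large $N$ gives
\[
\|F_i-F_{i-1}\|_{C^r}<\epsilon_{i-1},\qquad\|G_i-G_{i-1}\|_{C^s}<\epsilon_{i-1}.
\]
Then choose $0<\epsilon_i\leq\epsilon_{i-1}/2$ so that every periodic map within uniform distance $2\epsilon_i$ of $G_i-\id$ has norm $\|\cdot\|_r>i$.

The limit $F=\lim F_i$ is $C^r$ and lies within $2\epsilon_0$ of $A$. The limit $H=\lim G_i$ is $C^s$, lies within $2\epsilon_0$ of $\id$ in $C^s$, and satisfies $HF=AH$ with $H-\id$ periodic. So $H$ lifts the semi-conjugacy of the map $f$ induced by $F$. By the choice of the $\epsilon_i$, we have $\|H-\id\|_r=\infty$.

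If $r=\kappa$, then $F$ has the form \eqref{skew}, so $f$ is specially partially hyperbolic. As $H$ is a $C^{1+\theta_A}$ diffeomorphism, $E^c=\ker dH_2$ is $\theta_A$-H\"older. If $\kappa>2$, Theorem \ref{differentiability}(2) shows that $H$ is $C^2$, so $E^c$ is $C^1$.

If $r=1$, then $F(x,y)=(b(x,y),\lambda y)$ preserves the horizontal direction. A line field spanned by $(u,1)$ is invariant exactly when $\lambda\,u\circ F=b_xu+b_y$. Since $\max|b_x|<|\lambda|$, this equation has a unique bounded solution on $\RR^2$, the continuous function
\[
u=\sum_{n\geq1}\lambda^{-n}\,(b_y\circ F^{-n})\prod_{j=1}^{n-1}b_x\circ F^{-j}.
\]
The same holds for each $F_i$, and the corresponding solutions converge pointwise to $u$. They are periodic, because they describe the pullbacks of the vertical line field by the maps $G_i$. So $u$ is periodic. Thus $f$ is specially partially hyperbolic, with $E^u$ spanned by $(u,1)$ and $E^c$ horizontal.
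\end{proof}

\section{References}
\begingroup
\renewcommand{\section}[2]{}
\endgroup
\end{document}
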